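\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem*}{Problem}

\newcommand{\algname}[1]{\texttt{#1}}
\DeclareMathOperator{\leaf}{Lf}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\ins}{in}
\DeclareMathOperator{\cl}{cl}

\title{Edge insertion and optimal layouts for\\ tanglegrams that are close to planar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tanglegram consists of two rooted binary trees and a perfect matching between their leaves. In a layout, the trees face each other and only matching edges may cross. Liu showed that one edge can be inserted optimally into a planar tanglegram of size $n$ in $O(n^2)$ time. We show that $k$ edges can be inserted optimally in $O(n)+2^{O(k)}$ time. This is linear for every fixed $k$, and the single-exponential dependence on $k$ is optimal under the Exponential Time Hypothesis. We then remove the requirement that the planar part be drawn without crossings: for every fixed $k$, the crossing number of a tanglegram that is $k$ edges away from planar can be computed in polynomial time. For graphs, the corresponding problem is NP-hard already when $k=1$. We also give an approximation scheme in which the exponent of $n$ does not depend on $k$.
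\end{abstract}

\section{Introduction}

Consider rooted binary trees $T$ and $S$ with leaves $t_1,\ldots,t_n$ and $s_1,\ldots,s_n$, and a permutation $\phi$ of $[n]=\{1,\ldots,n\}$. Adding the \textit{between-tree edges} $(t_i,s_{\phi(i)})$ produces a \textit{tanglegram} $(T,S,\phi)$ of \textit{size} $n$. A \textit{layout} puts the two sets of leaves on two vertical lines, embeds the trees on opposite sides of the strip between these lines, and draws the between-tree edges as segments. The least number of crossing pairs in a layout is the \textit{crossing number} $\crt(T,S,\phi)$, and the tanglegram is \textit{planar} when this number is zero. The Tanglegram Layout Problem asks for a layout with $\crt(T,S,\phi)$ crossings.

Tanglegrams are used to compare phylogenies, clusterings, and software hierarchies \cite{buchin}. Fernau, Kaufmann, and Poths proved that the Layout Problem is NP-hard and that planarity can be tested in linear time \cite{fernau}. Buchin et al.\ ruled out constant-factor approximations under the Unique Games Conjecture \cite{buchin}, and Czabarka, Sz\'ekely, and Wagner characterized planarity by forbidden subtanglegrams \cite{kura}. An algorithm of B\"ocker et al.\ is efficient when the crossing number is small \cite{bocker}. However, being close to planar does not make the crossing number small. Anderson et al.\ found tanglegrams with crossing number $n-3$ that become planar when one between-tree edge is deleted \cite{analogy}.

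Graphs that are close to planar are usually drawn by edge insertion, which keeps a given planar subgraph free of crossings. Gutwenger, Mutzel, and Weiskircher insert one edge optimally in linear time \cite{gmw}. Chimani and Hlin\v{e}n\'y do the same for any fixed number of edges when the planar subgraph is connected and its cut vertices have bounded degree \cite{chimani}. In contrast, Cabello and Mohar proved that computing the actual crossing number of a planar graph plus one edge is NP-hard \cite{cabello}. Liu introduced the following insertion problem for tanglegrams \cite{liu}.

\begin{problem*}[\textbf{Tanglegram Multiple Edge Insertion}]
The input is a tanglegram of size $n$ and a set $I\subseteq[n]$ that induces a planar subtanglegram. Among the layouts in which no two edges indexed by $I$ cross, find one with the fewest crossings.
\end{problem*}

Let $k=n-|I|$ be the number of inserted edges. Liu characterized the planar layouts of a planar tanglegram and used this to solve the case $k=1$, called Single Edge Insertion, in $O(n^2)$ time and space \cite[Theorem 1.3]{liu}. He also showed that the general problem is NP-hard and gave an exact algorithm for it. That algorithm can take time exponential in $n$ already for $k=2$, for example when both edges join the bottom of one caterpillar to the top of an identical one. Our first result improves both running times. It is a tanglegram counterpart of the theorem of Chimani and Hlin\v{e}n\'y.

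\begin{theorem}\label{thm:insertion}
The Tanglegram Multiple Edge Insertion Problem can be solved in $O(n)+2^{O(k)}$ time and $O(n)$ space. In particular, Single Edge Insertion can be solved in $O(n)$ time.
\end{theorem}

An optimal insertion can be far from an optimal layout. Liu constructed tanglegrams with $k=1$ and crossing number $2$ for which insertion needs arbitrarily many crossings \cite[Section 4.2]{liu}. Our main result removes the restriction on the layout, and it shows that the hardness found by Cabello and Mohar does not carry over to tanglegrams.

\begin{theorem}\label{thm:layout}
If a tanglegram of size $n$ can be made planar by deleting $k\geq1$ between-tree edges, then a layout with $\crt(T,S,\phi)$ crossings can be found in $n^{O(k\log 2k)}$ time. The $k$ edges need not be given.
\end{theorem}

We are not aware of an earlier polynomial-time algorithm even for $k=1$. The constant in our exponent is large, and we do not know whether the exponent can be made independent of $k$. It can if a small error is allowed.

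\begin{theorem}\label{thm:approx}
Given a tanglegram of size $n$, a set of $k$ between-tree edges whose deletion makes it planar, and $0<\varepsilon\leq1$, a layout with at most $(1+\varepsilon)\crt(T,S,\phi)$ crossings can be found in $2^{O(k^2/\varepsilon^2)}n^{O(1)}$ time.
\end{theorem}

Finally, a variant of a reduction in \cite{buchin} shows that the term $2^{O(k)}$ in Theorem \ref{thm:insertion} is best possible up to the constant in the exponent.

\begin{theorem}\label{thm:lower}
Under the Exponential Time Hypothesis, neither the Multiple Edge Insertion Problem nor the Layout Problem can be solved in $2^{o(k)}n^{O(1)}$ time, given a planar subtanglegram of size $n-k$.
\end{theorem}

Section \ref{sec:prelim} fixes notation and collects known results. Theorem \ref{thm:insertion} is proved in Section \ref{sec:insertion}. Theorems \ref{thm:layout} and \ref{thm:approx} are proved in Section \ref{sec:layout}, which can be read independently of Section \ref{sec:insertion}. Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower}, and Section \ref{sec:future} lists open problems.

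\section{Preliminaries}\label{sec:prelim}

In this section, we encode layouts as sets of vertices and express the number of crossings through cuts. We then state the known results that we need. Running times refer to a RAM with words of $O(\log n)$ bits.

After relabeling the leaves of $S$, we assume that $\phi$ is the identity, and we identify $a\in[n]$ with the edge $(t_a,s_a)$. We write $w\leq w'$ if $w'$ is $w$ or an ancestor of $w$, and $\leaf(w)\subseteq[n]$ is the set of labels of the leaves $\ell\leq w$. Let $V$ be the set of internal vertices of $T$ and $S$. For $a\neq b$, let $u(a,b)$ be the lowest common ancestor of $t_a$ and $t_b$, and let $v(a,b)$ be that of $s_a$ and $s_b$.

For nonempty $I\subseteq[n]$, the \textit{induced subtree} $T_I$ has leaves $t_a$ for $a\in I$ and internal vertices $u(a,b)$ for distinct $a,b\in I$, with ancestry inherited from $T$. The trees $T_I$ and $S_I$ form the \textit{subtanglegram induced by $I$}. From now on, $I$ is a nonempty set that induces a planar subtanglegram, $K=[n]\setminus I$, and $k=|K|\geq1$. A \textit{reference layout} is a layout in which no two edges of $I$ cross.

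A layout is determined by the order of the two children at each vertex of $V$. Once a reference layout is fixed, we identify a layout with the set $Z\subseteq V$ of vertices at which this order differs from the reference, and we write $\crs(Z)$ for its number of crossings.

\begin{definition}
A \textit{link} is a pair $\{a,b\}$ of distinct between-tree edges, and its \textit{ends} are $u(a,b)$ and $v(a,b)$. It is \textit{negative} if $a$ and $b$ cross in the reference layout, and \textit{positive} otherwise. A set $Z\subseteq V$ \textit{splits} a link if it contains exactly one of its ends. Let $E^-$ be the set of negative links, and let $\cut^+(Z)$ and $\cut^-(Z)$ count the positive and the negative links split by $Z$.
\end{definition}

The order of $t_a$ and $t_b$ depends only on the choice at $u(a,b)$, and the order of $s_a$ and $s_b$ only on the choice at $v(a,b)$. So a pair changes between crossing and not crossing exactly when $Z$ splits it, and
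\begin{equation}\label{eq:cr}
\crs(Z)=|E^-|+\cut^+(Z)-\cut^-(Z).
\end{equation}
This formulation goes back to \cite{buchin,bocker}.

\begin{example}
Let $T=((t_1,t_2),(t_3,t_4))$ and $S=((s_1,s_3),(s_2,s_4))$, drawn with the leaves in the order written. This is a reference layout for $I=\{1,2,4\}$. The only negative link is $\{2,3\}$, and its ends are the two roots. The positive link $\{1,4\}$ has the same ends, so exactly one of these two pairs crosses in every layout.
\end{example}

A function of $Z$ is \textit{modular} if it has the form $c+\sum_{w\in Z}d(w)$. Any sum $F$ of $\cut^+$ and a modular function is \textit{submodular}, meaning that $F(Z)+F(Z')\geq F(Z\cup Z')+F(Z\cap Z')$. For given $Q\subseteq P\subseteq V$, one minimum cut computation minimizes such an $F$ subject to $Z\cap P=Q$ \cite{picard}.

A \textit{flip} at an internal vertex reverses the order of the children there and at all of its internal descendants. A \textit{paired flip} consists of flips at internal vertices $u\in T$ and $v\in S$ with $\leaf(u)=\leaf(v)$. We use the following results.

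\begin{theorem}[{\cite[Theorem 1.1]{liu}}]\label{thm:flips}
The planar layouts of a planar tanglegram are exactly the layouts obtained from any one of them by sequences of paired flips.
\end{theorem}

\begin{theorem}[\cite{fernau}]\label{thm:planar}
In $O(n)$ time, one can test whether a tanglegram is planar and, if so, find a planar layout.
\end{theorem}

The layout can be read off from any plane embedding of the tanglegram with an added edge between its roots. Applying Theorem \ref{thm:planar} to the subtanglegram induced by $I$ and ordering the children of the other vertices arbitrarily gives a reference layout in $O(n)$ time.

\begin{theorem}[\cite{bocker}]\label{thm:bocker}
Given an integer $c$, one can find an optimal layout or conclude that $\crt(T,S,\phi)>c$ in $2^{c}n^{O(1)}$ time.
\end{theorem}

\begin{theorem}[Poincar\'e--Miranda, see \cite{kulpa}]\label{thm:miranda}
Let $\sigma:\prod_{j=1}^d[0,m_j]\to\mathbb{R}^d$ be continuous. Suppose that for every $j$, we have $\sigma_j(x)\leq0$ whenever $x_j=0$ and $\sigma_j(x)\geq0$ whenever $x_j=m_j$. Then $\sigma$ has a zero.
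\end{theorem}

\section{The Tanglegram Multiple Edge Insertion Problem}\label{sec:insertion}

In this section, we reduce the insertion problem in linear time to one with $O(k)$ binary choices.

\subsection{Blocks and chains}

The \textit{cluster} of a vertex $w$ of $T_I$ or $S_I$ is $\leaf(w)\cap I$. A \textit{common cluster} is a set that is a cluster in both trees. The common clusters include $I$ and its singletons, and they form a rooted tree under inclusion. For nonempty $A\subseteq I$, let $\cl(A)$ be the smallest common cluster containing $A$. The \textit{block} of a common cluster $C$ consists of the internal vertices $w$ of $T_I$ and $S_I$ with $\cl(\leaf(w)\cap I)=C$. Exactly $2k$ vertices of $V$ lie in no block.

In the subtanglegram, the paired flip at the two vertices with cluster $C$ toggles the blocks of all common clusters contained in $C$. Combining it with the paired flips at the children of $C$ toggles the block of $C$ alone. By Theorem \ref{thm:flips}, a layout $Z$ is therefore planar on $I$ if and only if every block is contained in $Z$ or disjoint from $Z$. We call such a set \textit{admissible}.

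For $e\in K$, let $u_e$ be the lowest ancestor of $t_e$ for which $A_e=\leaf(u_e)\cap I$ is nonempty. Define $v_e$ and $B_e$ in the same way in $S$. The vertices $u_e$ and $v_e$ lie in no block.

\begin{lemma}\label{lem:ends}
Let $e,e'\in K$ be distinct and let $a\in I$. The following hold, as do their analogues in $S$.
\begin{enumerate}[label=(\alph*)]
\item If $a\in A_e$, then $u(e,a)=u_e$. Otherwise, $u(e,a)$ lies in the block of $\cl(A_e\cup\{a\})$.
\item If $u(e,e')$ lies in a block, then this is the block of $\cl(A_e\cup A_{e'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $a\in A_e$ follows from the choice of $u_e$. Suppose nonempty sets $A,A'\subseteq I$ lie below different children of $w\in T$. Then $w$ is the vertex of $T_I$ with the smallest cluster containing $A\cup A'$, so it lies in the block of $\cl(A\cup A')$. If $a\notin A_e$, this applies to $w=u(e,a)$ with the sets $A_e$ and $\{a\}$. In (b), each child of $u(e,e')$ has a leaf of $I$ below it, so it applies to $A_e$ and $A_{e'}$.
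\end{proof}

We \textit{mark} $I$, the clusters $\cl(A_e)$ and $\cl(B_e)$ for $e\in K$, and the lowest common ancestor of any two of these in the tree of common clusters. There are $O(k)$ marked clusters, and they are closed under taking lowest common ancestors. A common cluster is \textit{idle} if it contains no marked cluster.

A common cluster that is neither marked nor idle has exactly one child that is not idle. These clusters therefore form disjoint maximal paths $C_1\supset\cdots\supset C_r$, which we call \textit{chains}. The child $C_{r+1}$ of $C_r$ that is not idle is marked, and it contains every marked cluster contained in $C_1$. Since $C_{r+1}$ determines the chain, there are $O(k)$ chains.

For $1\leq j\leq r$, let $\alpha_j$ and $\beta_j$ count the edges of $C_j\setminus C_{j+1}$ that lie above and below $C_{j+1}$ in the reference layout. If $a\in C_j\setminus C_{j+1}$ and $b\in C_{j+1}$, then $\cl(\{a,b\})=C_j$. So toggling the block of $C_j$ exchanges $\alpha_j$ and $\beta_j$, and no other block affects them. We \textit{normalize} the reference layout by toggling blocks so that $\alpha_j\leq\beta_j$ everywhere on every chain.

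\begin{definition}
A \textit{group} is the block of a marked cluster, the union of the blocks on a chain, or a single vertex of $V$ that lies in no block. A set $Z$ is \textit{compressed} if it is a union of groups.
\end{definition}

There are $O(k)$ groups, and every compressed set is admissible.

\begin{lemma}\label{lem:compressed}
For a normalized reference layout, some compressed set minimizes $\crs$ among all admissible sets.
\end{lemma}

\begin{proof}
Let $Z$ be an optimal admissible set. Only links that meet $K$ can be crossings. By Lemma \ref{lem:ends}, none of these has an end in the block of an idle cluster, so we may remove those blocks from $Z$.

Now fix a chain $C_1\supset\cdots\supset C_r$, and vary $Z$ only on its blocks. Each $\cl(A_e\cup A_{e'})$ and $\cl(B_e\cup B_{e'})$ is marked. So by Lemma \ref{lem:ends}, a link that meets $K$ and has an end in the block of $C_j$ has the form $\{e,a\}$, where $a\in C_j\setminus C_{j+1}$ and at least one of $A_e,B_e$ is contained in $C_{r+1}$.

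If $A_e\subseteq C_{r+1}$, then in every layout $t_e$ lies on the same side of $t_a$ as the leaves of $C_{j+1}$. If $A_e\not\subseteq C_{r+1}$, then $A_e\not\subseteq C_1$, so $t_e$ is not below the vertex of $T_I$ with cluster $C_1$. In this case $t_e$ lies above all leaves of $C_1$ or below all of them, and the blocks of the chain do not affect which. The same holds in $S$.

Thus $e$ never crosses $a$ if both $A_e$ and $B_e$ are contained in $C_{r+1}$. Among the edges $e$ for which exactly one of them is, let $N_\uparrow$ and $N_\downarrow$ count those whose other leaf lies above and below $C_1$. Each such edge crosses exactly the edges of $C_j\setminus C_{j+1}$ on the corresponding side of $C_{j+1}$. The block of $C_j$ therefore contributes $N_\uparrow\alpha_j+N_\downarrow\beta_j$ crossings when it is outside $Z$, and $N_\uparrow\beta_j+N_\downarrow\alpha_j$ when it is inside. The difference is $(N_\uparrow-N_\downarrow)(\beta_j-\alpha_j)$, which is nonnegative for all $j$ or nonpositive for all $j$. So we can include all blocks of the chain, or exclude them all, without increasing $\crs(Z)$. Treating the chains one at a time proves the lemma.
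\end{proof}

\subsection{CompressedInsertion Algorithm}

It remains to evaluate a compressed set in time independent of $n$. Order $I$ as in the normalized reference layout, so that all clusters are intervals. Cut $I$ at both ends of every $A_e$, every $B_e$, every marked cluster, and the top cluster of every chain. We call the resulting $O(k)$ intervals \textit{pieces}.

\begin{lemma}\label{lem:pieces}
In a compressed layout, each $e\in K$ crosses all edges of a piece or none of them.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ lie in one piece. Among the leaves indexed by $I$, the leaf $t_e$ comes directly before or directly after $A_e$, and likewise for $s_e$ and $B_e$. So the links $\{e,a\}$ and $\{e,a'\}$ have the same sign. It suffices to show that their ends in $T$ lie in a common group, since the argument in $S$ is the same.

If $a,a'\in A_e$, both ends equal $u_e$. Otherwise neither edge is in $A_e$, and $u(e,a)$ lies in the block of the first cluster containing $a$ on the path from $\cl(A_e)$ to $I$. This path consists of marked clusters and entire chains. Hence the group of $u(e,a)$ is determined by which marked clusters and top clusters of chains contain $a$, and these are the same for $a'$.
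\end{proof}

\begin{algorithm}[H]\DontPrintSemicolon
\caption{\algname{CompressedInsertion}}
\KwIn{a tanglegram and a set $I$ that induces a planar subtanglegram}
\KwOut{a layout with the fewest crossings among those that are planar on $I$}
find a reference layout, the blocks, the marked clusters, and the chains\;
normalize the reference layout, and find the groups and the pieces\;
\For{each compressed set $Z$}{
compute $\crs(Z)$ from the links inside $K$ and the links between $K$ and one edge of each piece, weighting the latter by the size of the piece\;}
\Return the layout given by the best $Z$\;
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:insertion}]
The algorithm is correct by Lemmas \ref{lem:compressed} and \ref{lem:pieces}. In a reference layout, every cluster is an interval, so radix sorting the pairs of endpoints finds the common clusters in $O(n)$ time. A constant number of tree traversals then completes lines 1 and 2 and labels each vertex with its group. After $O(n)$ preprocessing, the ends of a link can be found in constant time \cite{harel}. Each of the $2^{O(k)}$ compressed sets is stored as a choice of groups and evaluated in $O(k^2)$ time, and writing out the best layout takes $O(n)$ time. All of the stored data takes $O(n)$ space.
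\end{proof}

\section{The Layout Problem for tanglegrams close to planar}\label{sec:layout}

We now minimize (\ref{eq:cr}) over all sets $Z$, with any fixed reference layout. The obstacle is the term $-\cut^-(Z)$, which can involve on the order of $kn$ links. If we knew the position of one end of each negative link in an optimal layout, then one minimum cut would solve the problem. We will show that $O(k\log 2k)$ guessed vertices are enough to learn this information by repeated minimum cuts.

Several ingredients have precedents. Iterated modular bounds appear in the submodular--supermodular procedure of Narasimhan and Bilmes \cite{nb}, which in general finds only a local optimum. Guessing a few elements of a minimizer is a known device in constrained submodular minimization \cite{nsz}, and Mizutani \cite{mizutani} treats a different class of nearly submodular functions. Lemma \ref{lem:scores} uses the idea of ordering the vertices of a tournament by outdegree, as in \cite{pilipczuk}.

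\subsection{Negative links and pivots}

For $e\in K$, let $M_e$ be the set of edges of $I$ that cross $e$ in the reference layout. Let $m_e=|M_e|$ and $K'=\{e\in K:m_e\geq1\}$. Every negative link either lies inside $K$ or has the form $\{e,a\}$ with $a\in M_e$. The next lemma shows that the negative links of $e$ come with many positive links between their ends.

\begin{lemma}\label{lem:order}
Let $e\in K'$. The set $M_e$ can be listed as $a_1,\ldots,a_{m_e}$ so that the vertices $u_i=u(e,a_i)$ and $v_i=v(e,a_i)$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $u_1\leq\cdots\leq u_{m_e}$ and $v_1\geq\cdots\geq v_{m_e}$.
\item If $i<j$, $u_i\neq u_j$, and $v_i\neq v_j$, then $\{a_i,a_j\}$ is a positive link with ends $u_j$ and $v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of $I$ appear in the same order on both sides of the reference layout, and $M_e$ consists of those between the position of $t_e$ and the position of $s_e$. List them by increasing distance from $t_e$. For $i<j$, the leaf $t_{a_i}$ then lies between $t_e$ and $t_{a_j}$, while $s_{a_j}$ lies between $s_{a_i}$ and $s_e$. The leaves below a vertex are consecutive, so $u_i\leq u_j$ and $v_j\leq v_i$.

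If $u_i\neq u_j$, then $t_e$ and $t_{a_i}$ lie below one child of $u_j$ and $t_{a_j}$ lies below the other, so $u(a_i,a_j)=u_j$. In the same way, $v_i\neq v_j$ gives $v(a_i,a_j)=v_i$. The link is positive because $a_i,a_j\in I$.
\end{proof}

We call $\{e,a_i\}$ the \textit{$i$th link of $e$}.

\begin{definition}
A \textit{position vector} is an integer vector $p=(p_e)_{e\in K'}$ with $0\leq p_e\leq m_e$. Given $p$, the $i$th link of $e$ is \textit{early} if $i\leq p_e$ and \textit{late} otherwise. The \textit{pivot} of an early link is its end in $S$. The pivot of any other negative link, including a link inside $K$, is its end in $T$.
\end{definition}

For $\gamma\in E^-$, write $x_\gamma$ for its pivot and $y_\gamma$ for its other end. For $Y\subseteq V$, let $\omega(Y)$ be the number of negative links with pivot in $Y$. For $W,Z\subseteq V$, define
\[
\Phi_W(Z)=|E^-|+\cut^+(Z)-\sum_{\gamma\in E^-}\bigl(2\cdot\mathbf{1}_W(x_\gamma)-1\bigr)\bigl(\mathbf{1}_Z(x_\gamma)-\mathbf{1}_Z(y_\gamma)\bigr).
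\]
Both $\omega$ and $\Phi_W$ depend on $p$. The set $W$ acts as a prediction of which pivots lie in an optimal layout. The function $\Phi_W$ is the sum of $\cut^+$ and a modular function.

\begin{lemma}\label{lem:phi}
For every position vector and all $W,W',Z\subseteq V$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $\crs(Z)\leq\Phi_W(Z)$ and $\crs(Z)=\Phi_Z(Z)$.
\item We have $|\Phi_W(Z)-\Phi_{W'}(Z)|\leq2\,\omega(W\triangle W')$.
\item If $Z^*$ minimizes $\crs$, then $Z^*$ minimizes $\Phi_{Z^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summand of $\gamma$ is $0$ if $Z$ does not split $\gamma$. If $Z$ splits $\gamma$, it is $1$ when $W$ and $Z$ agree at $x_\gamma$, and $-1$ otherwise. Together with (\ref{eq:cr}), this gives (a) and (b). For (c), we have $\Phi_{Z^*}(Z)\geq\crs(Z)\geq\crs(Z^*)=\Phi_{Z^*}(Z^*)$.
\end{proof}

\subsection{Anchoring an optimal layout}

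Fix a set $Z^*$ that minimizes $\crs$. For a position vector $p$ and $Y\subseteq V\setminus Z^*$, let
\[
h_p(Y)=\Phi_{Z^*}(Z^*\cup Y)-\Phi_{Z^*}(Z^*).
\]
Lemma \ref{lem:phi}(c) gives $h_p\geq0$. We want to strengthen this inequality by holding a few vertices fixed.

\begin{definition}
A position vector $p$ and a set $P\subseteq V$ \textit{anchor} $Z^*$ if $h_p(Y)\geq16\,\omega(Y)$ for all $Y\subseteq V\setminus(Z^*\cup P)$.
\end{definition}

We construct an anchor in three steps. The first is an inequality for fractional orientations of a complete bipartite graph.

\begin{lemma}\label{lem:scores}
Let $L$ and $R$ be disjoint finite sets, let $\tau:L\times R\to[0,1]$, and let $f$ be a positive integer. For $A\subseteq L$ and $B\subseteq R$, put
\[
\delta(A,B)=\sum_{a\in A,\ b\in R\setminus B}\tau(a,b)+\sum_{a\in L\setminus A,\ b\in B}\bigl(1-\tau(a,b)\bigr).
\]
There are sets $L_0\subseteq L$ and $R_0\subseteq R$, each of size at most $f$, such that one of the following holds.
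\begin{enumerate}[label=(\roman*)]
\item $\delta(A,B)\geq f|A|/4$ for all $A\subseteq L\setminus L_0$ and $B\subseteq R\setminus R_0$.
\item $\delta(A,B)\geq f|B|/4$ for all $A\subseteq L\setminus L_0$ and $B\subseteq R\setminus R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|L|<f$, then (i) holds with $L_0=L$ and $R_0=\emptyset$. The case $|R|<f$ is symmetric, so assume $|L|,|R|\geq f$. Define scores $\rho(a)=\sum_{b\in R}\tau(a,b)$ for $a\in L$ and $\rho(b)=\sum_{a\in L}(1-\tau(a,b))$ for $b\in R$. Then
\[
0\leq\delta(A,B)=\sum_{a\in A}\rho(a)+\sum_{b\in B}\rho(b)-|A||B|.
\]
Let $L_0$ and $R_0$ consist of $f$ elements of lowest score in $L$ and in $R$, and let $\alpha$ and $\beta$ be their average scores. By symmetry, assume $\alpha\leq\beta$. We prove (ii). From $\delta(L_0,R_0)\geq0$ we get $\alpha+\beta\geq f$, so $\beta\geq f/2$.

Let $A\subseteq L\setminus L_0$ and $B\subseteq R\setminus R_0$ have sizes $i$ and $j$, and write $\delta=\delta(A,B)$. We have
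\[
\delta\geq f(j-\alpha),\qquad \delta\geq f(i-\beta),\qquad \delta\geq\beta j-i(j-\alpha).
\]
The first two inequalities restate $\delta(A\cup L_0,B)\geq0$ and $\delta(A,B\cup R_0)\geq0$. The third holds because the scores in $A$ are at least $\alpha$ and those in $B$ are at least $\beta$.

If $j-\alpha\geq j/4$ or $i-\beta\geq j/4$, we are done. Otherwise $j<4\alpha/3\leq4\beta/3$, and so $i<\beta+j/4<4\beta/3$. The third inequality now gives $\delta\geq\beta j-ij/4\geq2\beta j/3\geq fj/3$.
\end{proof}

The second step controls either the early links or the late links of each $e\in K'$. Let $\omega^p_{e,-1}(Y)$ and $\omega^p_{e,+1}(Y)$ count the early and the late links of $e$, respectively, whose pivot is in $Y$.

\begin{lemma}\label{lem:oneside}
For every position vector $p$, there are signs $\sigma_e(p)\in\{-1,+1\}$ for $e\in K'$ and a set $P_p$ of at most $258k$ vertices such that
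\begin{equation}\label{eq:oneside}
h_p(Y)\geq64\sum_{e\in K'}\omega^p_{e,\sigma_e(p)}(Y)\qquad\text{for all }Y\subseteq V\setminus(Z^*\cup P_p).
\end{equation}
Moreover, $\sigma_e(p)=-1$ if $p_e=0$, and $\sigma_e(p)=+1$ if $p_e=m_e$.
\end{lemma}

\begin{proof}
Let $\ins(Y)$ count the positive links with both ends in $Y$. We process the edges of $K'$ one at a time. Throughout, we maintain a set $U\subseteq V\setminus Z^*$ and a function $g$ satisfying
\begin{equation}\label{eq:invariant}
g(Y)=\sum_{w\in Y}d(w)-2\ins(Y)\geq0\qquad\text{for all }Y\subseteq U,
\end{equation}
for some integers $d(w)$. Initially $g=h_p$. This has the required form because $\cut^+(Z^*\cup Y)+2\ins(Y)$ is modular in $Y\subseteq V\setminus Z^*$. The initial set $U$ is obtained from $V\setminus Z^*$ by deleting, for every $e\in K'$, the pivots of its $p_e$th and $(p_e+1)$st links, when these exist.

Suppose $e$ is the next edge. If $p_e=0$ or $p_e=m_e$, we assign the required sign and change nothing, since then $\omega^p_{e,\sigma_e(p)}=0$. Otherwise, use the notation of Lemma \ref{lem:order} and put
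\[
L=\{i\leq p_e:v_i\in U\},\qquad R=\{j>p_e:u_j\in U\}.
\]
Let $i\in L$ and $j\in R$. Since $v_{p_e}$ and $u_{p_e+1}$ are not in $U$, Lemma \ref{lem:order}(a) gives $v_i>v_{p_e}\geq v_j$ and $u_j>u_{p_e+1}\geq u_i$. By Lemma \ref{lem:order}(b), $\{a_i,a_j\}$ is a positive link with ends $v_i$ and $u_j$. Different pairs $(i,j)$ give different links.

We now use the argument behind Hakimi's orientation theorem \cite{hakimi}. Place two tokens on every positive link with both ends in $U$. By (\ref{eq:invariant}), each $d(w)$ with $w\in U$ is nonnegative, and the links with both ends in a set $Y\subseteq U$ carry at most $\sum_{w\in Y}d(w)$ tokens. By Hall's theorem, every token can be assigned to an end of its link so that each $w$ receives at most $d(w)$ tokens. The links with both ends in $Y$ account for exactly $2\ins(Y)$ of the tokens received by $Y$. Hence $g(Y)$ is at least the number of tokens that $Y$ receives from links with exactly one end in $Y$.

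Let $\tau(i,j)$ be half the number of tokens that $\{a_i,a_j\}$ assigns to $v_i$. For $Y\subseteq U$, let $A=\{i\in L:v_i\in Y\}$ and $B=\{j\in R:u_j\in Y\}$. Then
\[
g(Y)\geq2\,\delta(A,B),\qquad |A|=\omega^p_{e,-1}(Y),\qquad |B|=\omega^p_{e,+1}(Y).
\]
Apply Lemma \ref{lem:scores} with $f=128$, and delete from $U$ the at most $256$ vertices $v_i$ with $i\in L_0$ and $u_j$ with $j\in R_0$. Set $\sigma_e(p)=-1$ if (i) holds and $\sigma_e(p)=+1$ otherwise. On subsets of the new $U$, we have $g\geq64\,\omega^p_{e,\sigma_e(p)}$. The right side is modular with integer coefficients, so replacing $g$ by $g-64\,\omega^p_{e,\sigma_e(p)}$ preserves (\ref{eq:invariant}).

When all edges have been processed, let $P_p$ be the set of deleted vertices. The inequality $g\geq0$ is then (\ref{eq:oneside}).
\end{proof}

The third step finds one position vector for which early and late links are both controlled. Since $h_p$ depends on every coordinate of $p$, the coordinates are chosen simultaneously. Put
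\[
r=\lfloor8\ln(2k)\rfloor+1\qquad\text{and}\qquad N=(258r+3)k=O(k\log2k).
\]

\begin{lemma}\label{lem:anchor}
Some position vector and some set of at most $N$ vertices anchor $Z^*$.
\end{lemma}

\begin{proof}
The pivots of the negative links inside $K$ are among the $k-1$ internal vertices of $T_K$. If $K'=\emptyset$, these vertices suffice, so assume $K'\neq\emptyset$.

Lemma \ref{lem:oneside} defines a map $\sigma=(\sigma_e)_{e\in K'}$ on the integer points of the box $\prod_{e\in K'}[0,m_e]$. Extend it to the box by multilinear interpolation on each unit cell. The extension is continuous, and $\sigma_e$ equals $-1$ on the face $x_e=0$ and $+1$ on the face $x_e=m_e$. By Theorem \ref{thm:miranda}, it has a zero. Thus there are a unit cell with corner set $q+\{0,1\}^{K'}$ and a probability distribution on its corners under which each $\sigma_e$ takes each sign with probability $1/2$.

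Draw $r$ corners independently from this distribution. By Hoeffding's inequality, a given $\sigma_e$ takes a given sign fewer than $r/4$ times with probability at most $\exp(-r/8)<1/(2k)$. So there are corners $p^1,\ldots,p^r$, possibly repeated, among which every $\sigma_e$ takes each sign at least $r/4$ times.

Let $P$ consist of $P_{p^1}\cup\cdots\cup P_{p^r}$, both ends of the $(q_e+1)$st link of each $e\in K'$, and the internal vertices of $T_K$. Then $|P|\leq N$. Let $Y\subseteq V\setminus(Z^*\cup P)$. The pivots for $q$ and for any corner $p$ differ only on the $(q_e+1)$st links. These links have no end in $Y$, so they contribute nothing to $h_p(Y)$ or to $\omega^p_{e,\pm1}(Y)$. Hence $h_p(Y)=h_q(Y)$ and $\omega^p_{e,\pm1}(Y)=\omega^q_{e,\pm1}(Y)$ for all corners $p$. Averaging (\ref{eq:oneside}) over $p^1,\ldots,p^r$ gives
\[
h_q(Y)\geq16\sum_{e\in K'}\bigl(\omega^q_{e,-1}(Y)+\omega^q_{e,+1}(Y)\bigr).
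\]
No link inside $K$ has its pivot in $Y$, so the sum equals $\omega(Y)$ for the position vector $q$. Thus $q$ and $P$ anchor $Z^*$.
\end{proof}

\subsection{AnchoredLayout Algorithm}

An anchor makes it expensive to add pivots to $Z^*$. If we also pay a smaller reward for every pivot in the set, then removing pivots becomes expensive too. As a result, one minimum cut halves the error of any prediction.

\begin{lemma}\label{lem:halving}
Suppose that $p$ and $P$ anchor $Z^*$. Let $W\subseteq V$, and let $Z$ minimize $\Phi_W-8\omega$ subject to $Z\cap P=Z^*\cap P$. Then
\[
\omega(Z\triangle Z^*)\leq\tfrac12\,\omega(W\triangle Z^*).
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{Z^*}$. The choice of $Z$ gives $\Phi_W(Z)-8\omega(Z)\leq\Phi_W(Z^*)-8\omega(Z^*)$. Applying Lemma \ref{lem:phi}(b) at $Z$ and at $Z^*$, we obtain
\[
\Phi(Z)-\Phi(Z^*)\leq8\,\omega(Z\setminus Z^*)-8\,\omega(Z^*\setminus Z)+4\,\omega(W\triangle Z^*).
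\]
On the other hand, submodularity gives
\[
\Phi(Z)-\Phi(Z^*)\geq\bigl[\Phi(Z\cup Z^*)-\Phi(Z^*)\bigr]+\bigl[\Phi(Z\cap Z^*)-\Phi(Z^*)\bigr].
\]
The first bracket is at least $16\,\omega(Z\setminus Z^*)$, because $Z\setminus Z^*$ avoids $P$. The second is nonnegative by Lemma \ref{lem:phi}(c). Combining the two displays yields $8\,\omega(Z\triangle Z^*)\leq4\,\omega(W\triangle Z^*)$.
\end{proof}

\begin{algorithm}[H]\DontPrintSemicolon
\caption{\algname{AnchoredLayout}}
\KwIn{a tanglegram and a set $I$ that induces a planar subtanglegram}
\KwOut{a layout with $\crt(T,S,\phi)$ crossings}
find a reference layout and the signs and ends of all links\;
\For{each position vector $p$ and all $Q\subseteq P\subseteq V$ with $|P|\leq N$}{
$W:=\emptyset$\;
\For{$j=1,\ldots,\lfloor\log_2(kn)\rfloor+1$}{
replace $W$ by a set $Z$ that minimizes $\Phi_W(Z)-8\omega(Z)$ subject to $Z\cap P=Q$\;}
record a minimizer of $\Phi_W$\;}
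\Return a recorded layout with the fewest crossings\;
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:layout}]
If $K$ is not given, we find a smallest one by applying Theorem \ref{thm:planar} to the candidates in order of increasing size. This takes $n^{k+O(1)}$ time, and we are done if the tanglegram itself is planar. Otherwise we run \algname{AnchoredLayout}.

By Lemma \ref{lem:anchor}, in some iteration of the outer loop, $p$ and $P$ anchor $Z^*$ and $Q=Z^*\cap P$. Initially $\omega(W\triangle Z^*)\leq|E^-|\leq kn$. By Lemma \ref{lem:halving}, this integer is less than $1$ after the inner loop, so it is $0$. Lemma \ref{lem:phi}(b) then gives $\Phi_W=\Phi_{Z^*}$. The recorded set $Z$ satisfies
\[
\crs(Z)\leq\Phi_{Z^*}(Z)\leq\Phi_{Z^*}(Z^*)=\crs(Z^*),
\]
so the output is optimal.

There are at most $n^k$ position vectors and at most $(2|V|+1)^N$ pairs $(P,Q)$. Each iteration of the outer loop computes $O(\log n)$ minimum cuts on $O(n)$ vertices. The total time is $n^{O(k\log2k)}$.
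\end{proof}

\subsection{An approximation scheme}

When a small error is allowed, a single set $P$ of bounded size can be chosen in advance.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $Z^*$ be optimal and let $c=\crs(Z^*)$. By Theorem \ref{thm:bocker}, we may assume $c>64k^2/\varepsilon^2$. Put $\theta=\varepsilon c/(4k)$.

Fix $e\in K'$ and use the notation of Lemma \ref{lem:order}. A \textit{run} is a nonempty set of the form $\{i:u_i=w\}$ or $\{i:v_i=w\}$, and we say that $w$ \textit{defines} it. Runs are intervals, and each index lies in at most two of them. Let
\[
D_1=\{i:u_i\in Z^*,\ v_i\notin Z^*\},\qquad D_2=\{i:u_i\notin Z^*,\ v_i\in Z^*\}.
\]
Every index outside $D_1\cup D_2$ gives a crossing in $Z^*$, so there are at most $c$ such indices.

We claim that for $\ell=1,2$, all but at most $2\sqrt c$ elements of $D_\ell$ lie in one run $J_\ell$. Let $s=\lfloor\sqrt c\rfloor+1$. The claim is immediate if $|D_\ell|\leq2s-1$. Otherwise, suppose that the $s$th smallest and $s$th largest elements of $D_\ell$ share no run. Then none of the $s$ smallest elements shares a run with any of the $s$ largest. By Lemma \ref{lem:order}(b), these pairs give $s^2>c$ positive links split by $Z^*$, which is impossible. So the two elements share a run, and this run contains everything between them. This proves the claim.

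We may take $J_1$ and $J_2$ to be maximal runs under inclusion. At most $c+4\sqrt c\leq5c$ indices lie outside $J_1\cup J_2$. Any other maximal run that meets $J_\ell$ contains an endpoint of $J_\ell$, so at most six maximal runs meet $J_1\cup J_2$. Hence at most $6+10c/\theta=6+40k/\varepsilon$ maximal runs have size at least $\theta$.

For every $e\in K'$, take the $\lfloor6+40k/\varepsilon\rfloor$ largest maximal runs, or all of them if there are fewer, and put a defining vertex of each into $P$. Add the internal vertices of $T_K$. Then $|P|=O(k^2/\varepsilon)$, and $P$ is computed without knowing $c$ or $Z^*$. Each $J_\ell$ has size less than $\theta$ or is defined by a vertex of $P$. So the number of negative links that have no end in $P$ and are split by $Z^*$ is at most
\[
k\bigl(4\sqrt c+2\theta\bigr)\leq\frac{\varepsilon c}{2}+\frac{\varepsilon c}{2}=\varepsilon c.
\]

Define $\crs'$ as in (\ref{eq:cr}), but let $\cut^-$ count only links with an end in $P$. Then $\crs\leq\crs'$ and $\crs'(Z^*)\leq(1+\varepsilon)c$, so any minimizer of $\crs'$ is a layout of the required quality. Once $Z\cap P$ is fixed, $\crs'$ is the sum of $\cut^+$ and a modular function. Thus $2^{|P|}$ minimum cuts find a minimizer.
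\end{proof}

\section{A lower bound}\label{sec:lower}

Under the Exponential Time Hypothesis, a maximum cut of a multigraph with $m$ edges cannot be found in $2^{o(m)}$ time. This follows from the sparsification lemma \cite{ipz} and the standard linear-size reduction through Not-All-Equal 3-SAT. The construction below adapts that of Buchin et al.\ \cite{buchin}, which in turn follows \cite{fernau}. The additional observation is that deleting $m$ edges makes the resulting tanglegram planar.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $H$ be a loopless multigraph with vertices $1,\ldots,\nu$, with $m\geq1$ edges and no isolated vertices, so that $\nu\leq2m$. Let $\lambda$ be the least number of edges left uncut by a bipartition of its vertices. Put $w_1=13m^3$ and $w_2=6m^2w_1$, and note that $w_1^2>(m+1)w_2$.

A \textit{bundle} of size $w$ is a pair of identical trees with $w$ leaves each, matched identically. Take a bundle $C$ of size $w_2$ and bundles $A_i,B_i$ of size $w_1$ for $i\in[\nu]$. Build $T$ from one tree of $C$ by attaching a tree of each of $A_1,B_1,\ldots,A_\nu,B_\nu$ in this order, each time below a new root. Build $S$ from the other trees in the order $B_1,A_1,\ldots,B_\nu,A_\nu$. Let $I$ consist of the edges of the bundles. For every edge $ij$ of $H$ with $i<j$, add one between-tree edge. Its leaf in $T$ is attached by subdividing the tree edge directly above the root of $A_i$, and its leaf in $S$ is attached in the same way above $B_j$. Then $k=m$ and $n=O(m^5)$.

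Call a layout \textit{regular} if every $A_i$ and $B_i$ lies on the same side of $C$ in both trees, and $A_i$ and $B_i$ lie on opposite sides for every $i$. In any other layout, two bundles cross completely, which gives at least $w_1^2$ crossings. In a regular layout, the sides of the bundles $A_i$ define a bipartition of $H$. The edge added for $ij$ crosses the edges of $C$ exactly when $A_i$ and $B_j$ lie on opposite sides, that is, when $ij$ is uncut. Hence every layout has at least $\lambda w_2$ crossings.

Conversely, every bipartition arises from a regular layout in which each bundle is drawn without crossings. This layout is planar on $I$, since the bundles on each side of $C$ are ordered by their index in both trees. It has at most $2\nu w_1m+m^2<w_2$ crossings that do not involve $C$. So the optimal values of both problems lie in $[\lambda w_2,(\lambda+1)w_2)$, and either one determines $\lambda$. A $2^{o(k)}n^{O(1)}$ algorithm would therefore solve the maximum cut problem in $2^{o(m)}$ time.
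\end{proof}

\section{Future work}\label{sec:future}

Theorems \ref{thm:insertion} and \ref{thm:lower} match for edge insertion, up to the constant in the exponent. For the Layout Problem, a gap remains between Theorems \ref{thm:layout} and \ref{thm:lower}, and we have not been able to close it.

\begin{problem*}
Decide whether the Tanglegram Layout Problem can be solved in $f(k)\,n^{O(1)}$ time for some function $f$, where $k$ is the least number of between-tree edges whose deletion leaves a planar tanglegram.
\end{problem*}

We did not optimize the constants in Section \ref{sec:layout}, and the polynomial in Theorem \ref{thm:layout} has a large degree even for one edge.

\begin{problem*}
Find a near-linear algorithm for the crossing number of a planar tanglegram with one added edge.
\end{problem*}

\begin{thebibliography}{99}

\bibitem{analogy} R. Anderson et al., Analogies between the crossing number and the tangle crossing number, \textit{Electron. J. Combin.} 25(4) (2018). arXiv:1709.08119.

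\bibitem{bocker} S. B\"ocker, F. H\"uffner, A. Truss, and M. Wahlstr\"om, A faster fixed-parameter approach to drawing binary tanglegrams, \textit{IWPEC 2009}, LNCS 5917, 38--49.

\bibitem{buchin} K. Buchin, M. Buchin, J. Byrka, M. N\"ollenburg, Y. Okamoto, R. I. Silveira, and A. Wolff, Drawing (complete) binary tanglegrams: hardness, approximation, fixed-parameter tractability, \textit{Algorithmica} 62 (2012), 309--332.

\bibitem{cabello} S. Cabello and B. Mohar, Adding one edge to planar graphs makes crossing number and 1-planarity hard, \textit{SIAM J. Comput.} 42 (2013), 1803--1829.

\bibitem{chimani} M. Chimani and P. Hlin\v{e}n\'y, Inserting multiple edges into a planar graph, \textit{SoCG 2016}. arXiv:1509.07952.

\bibitem{kura} \'E. Czabarka, L. A. Sz\'ekely, and S. Wagner, A tanglegram Kuratowski theorem, \textit{J. Graph Theory} 90 (2019), 111--122.

\bibitem{fernau} H. Fernau, M. Kaufmann, and M. Poths, Comparing trees via crossing minimization, \textit{J. Comput. System Sci.} 76 (2010), 593--608.

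\bibitem{gmw} C. Gutwenger, P. Mutzel, and R. Weiskircher, Inserting an edge into a planar graph, \textit{Algorithmica} 41 (2005), 289--308.

\bibitem{hakimi} S. L. Hakimi, On the degrees of the vertices of a directed graph, \textit{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{harel} D. Harel and R. E. Tarjan, Fast algorithms for finding nearest common ancestors, \textit{SIAM J. Comput.} 13 (1984), 338--355.

\bibitem{ipz} R. Impagliazzo, R. Paturi, and F. Zane, Which problems have strongly exponential complexity?, \textit{J. Comput. System Sci.} 63 (2001), 512--530.

\bibitem{kulpa} W. Kulpa, The Poincar\'e--Miranda theorem, \textit{Amer. Math. Monthly} 104 (1997), 545--550.

\bibitem{liu} K. Liu, Characterizing planar tanglegram layouts and applications to edge insertion problems, \textit{Electron. J. Combin.} 30(2) (2023), P2.32. Numbering follows arXiv:2201.10533.

\bibitem{mizutani} R. Mizutani, A polynomial algorithm for minimizing $k$-distant submodular functions, arXiv:2407.05127.

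\bibitem{nsz} M. N\"agele, B. Sudakov, and R. Zenklusen, Submodular minimization under congruency constraints, \textit{Combinatorica} 39 (2019), 1351--1386.

\bibitem{nb} M. Narasimhan and J. Bilmes, A submodular-supermodular procedure with applications to discriminative structure learning, \textit{UAI 2005}. arXiv:1207.1404.

\bibitem{picard} J.-C. Picard and H. D. Ratliff, Minimum cuts and related problems, \textit{Networks} 5 (1975), 357--370.

\bibitem{pilipczuk} M. Pilipczuk, Computing cutwidth and pathwidth of semi-complete digraphs via degree orderings, \textit{STACS 2013}. arXiv:1210.5363.

\end{thebibliography}

\end{document}
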